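\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[text={158mm,235mm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\tj}{\tilde{\jmath}}

\numberwithin{equation}{section}

\begin{document}

\title{Holomorphic Koszul--Brylinski homology of blow-ups via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the blow-up formula of Chen, Chen, Yang and Yang for
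holomorphic Koszul--Brylinski homology, based on forms with logarithmic poles
along the exceptional divisor. The proof removes the
$\partial\bar{\partial}$-hypothesis on the center, both from the formula and
from the resulting criterion for the $E_1$-degeneracy of the
Dolbeault--Koszul--Brylinski spectral sequence.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Holomorphic Poisson manifolds are studied both in algebraic geometry and in
generalized complex geometry; see \cite{Pol97,Gu11,Pym18}. Their homology theory
goes back to Koszul \cite{Kos85} and Brylinski \cite{Bry88}, and was developed in
the holomorphic setting by Sti\'enon \cite{Sti11}. For a holomorphic Poisson
manifold $(X,\pi)$ of dimension $n$, the \emph{holomorphic Koszul--Brylinski
homology} $H_k(X,\pi)$ is the $k$-th hypercohomology of
$$
0\longrightarrow\Omega_X^n\xrightarrow{\ \partial_\pi\ }\Omega_X^{n-1}
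\xrightarrow{\ \partial_\pi\ }\cdots\xrightarrow{\ \partial_\pi\ }\CO_X
\longrightarrow0,
\qquad \partial_\pi=\iota_\pi\partial-\partial\iota_\pi,
$$
with $\Omega_X^n$ in degree $0$.

Polishchuk \cite{Pol97} showed that $\pi$ lifts to the blow-up of $X$ along a
Poisson submanifold $Z$ with trivial transverse Poisson structure. For compact
$X$, X.~Chen, Y.~Chen, S.~Yang and X.~Yang \cite[Theorem 1.1]{CCYY25} computed
the homology of this blow-up from those of $X$, $Z$ and the exceptional divisor
$E$. When $Z$ satisfies the $\partial\bar\partial$-lemma, they also eliminated
$E$ from the answer. Their proof has three parts: an injectivity theorem, proved
with currents; a comparison of relative homologies, based on \cite{RYY20}; and a
projective bundle formula. The last part is the hardest, because $\partial_\pi$ is
not a derivation and multiplication by a Chern form need not be a chain map. It is
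proved by an induction over the pages of a spectral sequence, with the
$\partial\bar\partial$-lemma applied on each page.

Two later papers give another route. Meng \cite{Me22} related the homologies of
the four manifolds without assuming compactness. He uses the pushforward of
currents, together with the self-intersection formula and the explicit blow-up
formula for Dolbeault cohomology. His Leray--Hirsch theorem
\cite[Theorem 3.1]{Me22} concerns the zero Poisson structure.
Y.~Chen \cite[Theorem 1.1]{Ch22} showed that the $\partial\bar\partial$-lemma
reduces Koszul--Brylinski homology to Dolbeault cohomology. This recovers the
projective bundle formula of \cite{CCYY25}, because the
$\partial\bar\partial$-lemma passes from $Z$ to $E$ \cite{ASTT20}. On both routes
the elimination of $E$ depends on the hypothesis on $Z$, and this hypothesis is
not inherited by submanifolds in general \cite{LR26}.

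\begin{quest}
Is there a direct proof of the blow-up formula that needs neither the
$\partial\bar\partial$-lemma nor the corresponding theorem for Dolbeault
cohomology?
\end{quest}

We give such a proof. It yields all the assertions of
\cite[Theorem 1.1]{CCYY25} under weaker hypotheses.

\begin{thm}\label{main}
Let $(X,\pi)$ be a holomorphic Poisson manifold of dimension $n$, compact or not.
Let $Z\subset X$ be a closed holomorphic Poisson submanifold of codimension
$c\geq2$ whose transverse Poisson structure is trivial. Write
$\varphi:(\tX,\tpi)\to(X,\pi)$ for the Poisson blow-up along $Z$, and
$\rho:E\to Z$ for its exceptional divisor. Then, for every $k$,
\begin{align*}
H_k(\tX,\tpi)
&\cong H_k(X,\pi)\oplus
\Bigl(H_{k-1}(E,\tpi|_E)\big/\rho^\star H_{k-c}(Z,\pi|_Z)\Bigr)\\
&\cong H_k(X,\pi)\oplus H_{k-c}(Z,\pi|_Z)^{\oplus(c-1)}.
\end{align*}
In particular, $H_k(\tX,\tpi)\cong H_k(X,\pi)$ if $k\leq c-1$ or
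$k\geq 2n-c+1$.
\end{thm}

The idea is to replace multiplication by the Chern class with an operator that is
defined on Koszul--Brylinski homology from the outset. The residue sequence of
$\tj:E\hookrightarrow\tX$ is compatible with $\partial_{\tpi}$, so it has a
connecting homomorphism $g$ from the homology of $E$ to that of $\tX$. We use
$$
T=\tj^\star\circ g .
$$
On Dolbeault cohomology, $T$ is multiplication by the Chern class. The five lemma
therefore shows that the homology of $E$ is the direct sum of $c$ copies of the
homology of $Z$, embedded by $\rho^\star,T\rho^\star,\dots,T^{c-1}\rho^\star$.
By the definition of $T$, every copy except the first is restricted from $\tX$.
This breaks the Mayer--Vietoris sequence of the blow-up into short exact
sequences, so no separate injectivity theorem is needed. The Mayer--Vietoris
sequence itself is obtained by writing down a frame of logarithmic forms.

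The argument uses no currents and no comparison of higher differentials. Beyond
general sheaf theory, it quotes only two classical facts, stated in
\S\,\ref{facts}: the direct images of some line bundles, and the Dolbeault
cohomology of a projective bundle.

The dimension count of \cite{CCYY25} then gives \cite[Theorem 1.2]{CCYY25} for an
arbitrary center.

\begin{thm}\label{main2}
In Theorem \ref{main}, let $X$ be compact. The Dolbeault--Koszul--Brylinski
spectral sequence of $(\tX,\tpi)$ degenerates at $E_1$ exactly when those of
$(X,\pi)$ and $(Z,\pi|_Z)$ both do.
\end{thm}

Several of our tools are borrowed. The residue sequence and the
self-intersection formula are classical, and the explicit isomorphism
\eqref{explicit} has the same shape as in ordinary and Dolbeault cohomology
\cite{Vo02,Me20,Ste21}. Pushforwards in Koszul--Brylinski homology occur in
\cite{Me22}, which is the closest earlier work. Lindberg and Pym \cite{LP24} study
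log Poisson manifolds and obtain Gysin sequences, projective bundle formulae and
a blow-up formula \cite[Proposition 4.25]{LP24} for a related invariant, a mixed
Hodge structure on topological $K$-theory. The relative complexes and the ladder
in \S\,\ref{blowup} are those of \cite{CCYY25}. Lemma \ref{relative}, which we
prove directly, is known from \cite{RYY20,CCYY25}; compare
\cite[Proposition 3.3]{GN02}. What we add is the iteration of $T$ on
Koszul--Brylinski homology, which gives the projective bundle formula and the
splitting in one step.

We fix notation in \S\,\ref{prelim} and construct $T$ in \S\,\ref{logforms}. The
homology of $E$ is computed in \S\,\ref{bundle}, and the two theorems are proved
in \S\,\ref{blowup}. In \S\,\ref{example} we give an example whose center fails
the $\partial\bar\partial$-lemma.

\section{Preliminaries}\label{prelim}

This section sets up the grading and states the results that we quote.

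\subsection{Koszul--Brylinski homology}

Let $(M,\sigma)$ be a holomorphic Poisson manifold. From now on
$\Omega_M^\bullet$ denotes the complex with differential $\partial_\sigma$ and
with $\Omega_M^p$ \emph{placed in degree $-p$}. We write
\begin{equation}\label{grading}
\BH^m(M):=\mathbb{H}^m(M,\Omega_M^\bullet)=H_{m+\dim M}(M,\sigma).
\end{equation}
This group vanishes for $|m|>\dim M$, since $H^q(M,\Omega_M^p)=0$ unless
$0\leq p,q\leq\dim M$. Pullback by a Poisson morphism $f:M'\to M$ commutes with
$\partial$ and with contraction by the Poisson bi-vector fields. Hence it induces
$f^\star:\BH^m(M)\to\BH^m(M')$.

The forms of degree at most $r$ make up a subcomplex $\Omega_M^{\leq r}$, with
hypercohomology $\BH_r^m(M)$. The spectral sequence of this filtration is the
\emph{Dolbeault--Koszul--Brylinski spectral sequence}. As
$\Omega_M^{\leq r}/\Omega_M^{\leq r-1}=\Omega_M^r[r]$, we have long exact
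sequences
$$
S_r(M):\qquad
\cdots\to\BH^m_{r-1}(M)\to\BH^m_r(M)\to H^{m+r}(M,\Omega_M^r)
\to\BH^{m+1}_{r-1}(M)\to\cdots,
$$
and $f^\star$ maps $S_r(M)$ to $S_r(M')$.

\subsection{Two classical facts}\label{facts}

Consider the blow-up of a complex manifold $X$ along a closed submanifold $Z$ of
codimension $c\geq2$:
\begin{equation}\label{square}
\vcenter{\xymatrix@C=3pc{
E\ar[d]_{\rho}\ar@{^{(}->}[r]^{\tj}&\tX\ar[d]^{\varphi}\\
Z\ar@{^{(}->}[r]^{\jmath}&X.}}
\end{equation}
Here $E$ is the projectivized normal bundle of $Z$, and
$\CO_{\tX}(E)|_E=\CO_E(-1)$.

\begin{itemize}
\item[(A)] Pullback of functions gives $R\varphi_\ast\CO_{\tX}=\CO_X$ and
$R\rho_\ast\CO_E=\CO_Z$. Moreover, $R\rho_\ast\CO_E(-\ell)=0$ for
$1\leq\ell\leq c-1$. These statements are local on $X$; see \cite[\S\,2]{Ue75}
and \cite[Chapter IV]{BS76}.
\item[(B)] Let $h\in H^1(E,\Omega_E^1)$ be a nonzero constant multiple of the
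first Chern class of $\CO_E(-1)$. For all $p$ and $q$, the map
$$
\sum_{i=0}^{c-1}h^i\cup\rho^\star(-):
\bigoplus_{i=0}^{c-1}H^{q-i}(Z,\Omega_Z^{p-i})\longrightarrow H^q(E,\Omega_E^p)
$$
is bijective. This is the Leray--Hirsch theorem for a projective bundle; see
\cite[Proposition 5]{Ste21} for a compact base and \cite{Me20} for an arbitrary
one.
\end{itemize}

\section{Blow-ups and residues in the Poisson category}\label{logforms}

In this section we describe the logarithmic forms on $\tX$ and check that the
Koszul--Brylinski operator acts on them. The hypotheses of Theorem \ref{main} are
in force from here on. In terms of the ideal sheaf $\CI$ of $Z$, they say that
\begin{equation}\label{hyp}
\{\CI,\CO_X\}\subset\CI\qquad\text{and}\qquad\{\CI,\CI\}\subset\CI^2 .
\end{equation}

\subsection{Poisson blow-ups}

Let $s$ be a local equation of $E$. The sheaf of logarithmic $p$-forms is
$$
\CL^p:=\Omega_{\tX}^p(\log E)
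=\frac{ds}{s}\wedge\Omega_{\tX}^{p-1}+\Omega_{\tX}^p=\wedge^p\CL^1 .
$$
Choose coordinates $z_1,\dots,z_c,w_1,\dots,w_{n-c}$ on an open set $U\subset X$
such that $Z\cap U=\{z=0\}$, and use the same letters for their pullbacks. The
first standard chart of $\varphi^{-1}(U)$ has coordinates $(s,u_2,\dots,u_c,w)$,
where $z_1=s$ and $z_i=su_i$. There $dz_1/s=ds/s$ and $dz_i/s=du_i+u_i\,ds/s$.
The other charts are similar, so on each of them
\begin{equation}\label{frame}
\frac{dz_1}{s},\dots,\frac{dz_c}{s},\ dw_1,\dots,dw_{n-c}
\quad\text{is a frame of }\CL^1 .
\end{equation}

\begin{prop}[Polishchuk {\cite[\S\,8]{Pol97}}]\label{lift}
The Poisson structure $\pi$ on $\tX-E\cong X-Z$ extends uniquely to a holomorphic
Poisson structure $\tpi$ on $\tX$, and the vector field $\tpi^\sharp(ds/s)$ is
holomorphic. The divisor $E$ is a Poisson submanifold, and all maps in
\eqref{square} are Poisson.
\end{prop}

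\begin{proof}
On pairs from the frame \eqref{frame}, $\pi$ takes the values $\{z_i,z_j\}/s^2$,
$\{z_i,w_j\}/s$ and $\{w_i,w_j\}$. These are holomorphic by \eqref{hyp}. Since
$\CL^1$ contains $\Omega^1_{\tX}$ and $ds/s$, both $\tpi$ and $\tpi^\sharp(ds/s)$
are holomorphic. By continuity, $\tpi$ is unique, satisfies the Jacobi identity,
and makes $\varphi$ Poisson. As $\tpi^\sharp(ds)$ vanishes along $E$, the divisor
is Poisson. Finally, $\rho$ is Poisson because it is a restriction of $\varphi$
to Poisson submanifolds.
\end{proof}

\subsection{The Gysin map}

The residue $\operatorname{Res}\bigl(\frac{ds}{s}\wedge\alpha+\beta\bigr)
=\tj^\star\alpha$, for holomorphic $\alpha$ and $\beta$, gives the usual exact
sequences
\begin{equation}\label{res}
0\longrightarrow\Omega_{\tX}^p\longrightarrow\CL^p
\xrightarrow{\ \operatorname{Res}\ }\tj_\ast\Omega_E^{p-1}\longrightarrow0 .
\end{equation}

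\begin{lem}\label{rescomplex}
The operator $\partial_{\tpi}$ preserves logarithmic forms, and the sequences
\eqref{res} form an exact sequence of complexes
$0\to\Omega_{\tX}^\bullet\to\CL^\bullet\to\tj_\ast\Omega_E^\bullet[1]\to0$.
\end{lem}

\begin{proof}
The operator $\partial$ preserves logarithmic forms and anticommutes with
$\operatorname{Res}$. For holomorphic $\alpha$ we have
$$
\iota_{\tpi}\Bigl(\frac{ds}{s}\wedge\alpha\Bigr)
=\frac{ds}{s}\wedge\iota_{\tpi}\alpha\pm\iota_{\tpi^\sharp(ds/s)}\alpha,
$$
and the last term is holomorphic by Proposition \ref{lift}. Thus $\iota_{\tpi}$
preserves logarithmic forms, and
$\operatorname{Res}\circ\,\iota_{\tpi}=\iota_{\tpi|_E}\circ\operatorname{Res}$.
It follows that
$\operatorname{Res}\circ\,\partial_{\tpi}
=-\partial_{\tpi|_E}\circ\operatorname{Res}$, as required.
\end{proof}

\begin{defn}
The \emph{Gysin map} $g:\BH^m(E)\to\BH^m(\tX)$ is the connecting homomorphism of
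the sequence in Lemma \ref{rescomplex}. We put
$T:=\tj^\star\circ g:\BH^m(E)\to\BH^m(E)$.
\end{defn}

\section{Comparison under the exceptional projective bundle}\label{bundle}

Our aim here is the following description of the homology of $E$.

\begin{thm}\label{pb}
For every $m$, the map
$$
\sum_{i=0}^{c-1}T^i\rho^\star:\ \BH^m(Z)^{\oplus c}\longrightarrow\BH^m(E)
$$
is an isomorphism.
\end{thm}

We first recall the self-intersection formula, with its proof. Cover $\tX$ by
Stein open sets $V_a$ on which $E$ has equations $s_a$. Let
$h\in H^1(E,\Omega_E^1)$ be the class of the \v{C}ech cocycle
$\tj^\star d\log(s_{a_1}/s_{a_0})$. Up to a nonzero constant, it is the first
Chern class of $\CO_{\tX}(E)|_E=\CO_E(-1)$.

\begin{lem}\label{self}
Let $g_p:H^q(E,\Omega_E^{p-1})\to H^{q+1}(\tX,\Omega_{\tX}^p)$ be the connecting
homomorphism of \eqref{res}. Then $\tj^\star g_p(x)=h\cup x$ for all $x$.
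\end{lem}

\begin{proof}
Represent $x$ by a \v{C}ech cocycle, and extend its components to holomorphic
forms $b_{a_0\cdots a_q}$ on the Stein sets $V_{a_0}\cap\dots\cap V_{a_q}$. The
cochain $d\log s_{a_0}\wedge b_{a_0\cdots a_q}$ lifts the cocycle to $\CL^p$. So
$g_p(x)$ is represented by its coboundary,
$$
d\log(s_{a_1}/s_{a_0})\wedge b_{a_1\cdots a_{q+1}}
+d\log s_{a_0}\wedge(\delta b)_{a_0\cdots a_{q+1}} .
$$
The first term restricts to a cocycle representing $h\cup x$. In the second, put
$s=s_{a_0}$. Since $\tj^\star\delta b=0$, locally
$(\delta b)_{a_0\cdots a_{q+1}}=s\alpha+ds\wedge\beta$ with $\alpha,\beta$
holomorphic. The second term is then $ds\wedge\alpha$, which $\tj^\star$ kills.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pb}]
The sequence of Lemma \ref{rescomplex} is exact in each degree. Hence its parts
with $p\leq r-1$, $p\leq r$ and $p=r$ are the rows of a commutative $3\times3$
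diagram of complexes with exact rows and columns. The connecting homomorphisms of
the rows give a map of long exact sequences $g:S_{r-1}(E)\to S_r(\tX)$, whose
squares commute up to sign. Composing such maps with pullbacks, we obtain
$$
\sum_{i=0}^{c-1}T^i\rho^\star:\ \bigoplus_{i=0}^{c-1}S_{r-i}(Z)
\longrightarrow S_r(E).
$$
We make all squares commute by changing signs of arrows in the sequences
$S_{r-i}(Z)$, which does not affect exactness.

On the Dolbeault terms this map is $\sum_i\pm h^i\cup\rho^\star(-)$ by Lemma
\ref{self}, so there it is bijective by (B). On the other terms it consists of
$\Psi_{r-1}$ and $\Psi_r$, where
$$
\Psi_r=\sum_{i=0}^{c-1}T^i\rho^\star:\
\bigoplus_{i=0}^{c-1}\BH^\bullet_{r-i}(Z)\longrightarrow\BH^\bullet_r(E).
$$
For $r<0$ both sides vanish. By the five lemma and induction, $\Psi_r$ is
bijective for all $r$. For large $r$ it is the map in the statement.
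\end{proof}

\begin{rem}
Theorem \ref{pb} uses the embedding of $E$ in $\tX$. We make no claim about
arbitrary Poisson projective bundles, which \cite[Theorem 4.1]{CCYY25} treats
over a base satisfying the $\partial\bar\partial$-lemma. The blow-up formula
needs only the exceptional divisor.
\end{rem}

\section{Comparison under the blow-up map}\label{blowup}

We now compare the pairs $(X,Z)$ and $(\tX,E)$, and deduce the main theorems.

\subsection{The relative complexes}

Define $\K^\bullet$ and $\tilde{\K}^\bullet$ by the exact sequences of complexes
\begin{equation}\label{pairs}
0\to\K^\bullet\to\Omega_X^\bullet\xrightarrow{\jmath^\star}
\jmath_\ast\Omega_Z^\bullet\to0,
\qquad
0\to\tilde{\K}^\bullet\to\Omega_{\tX}^\bullet\xrightarrow{\tj^\star}
\tj_\ast\Omega_E^\bullet\to0 .
\end{equation}

\begin{lem}\label{relative}
The map $\varphi^\star:\mathbb{H}^m(X,\K^\bullet)\to
\mathbb{H}^m(\tX,\tilde{\K}^\bullet)$ is bijective for every $m$.
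\end{lem}

\begin{proof}
The complexes are bounded, so it suffices to show that
$\varphi^\star:\K^p\to R\varphi_\ast\tilde{\K}^p$ is an isomorphism for each $p$.
This is local on $X$ and clear away from $Z$. We work over a coordinate set $U$
as in \eqref{frame}. We have
$\tilde{\K}^p=ds\wedge\Omega_{\tX}^{p-1}+s\,\Omega_{\tX}^p=s\,\CL^p$. Therefore
\eqref{frame} gives, on all of $\varphi^{-1}(U)$,
$$
\tilde{\K}^p=\bigoplus_{|I|+|J|=p}\CO_{\tX}\bigl((|I|-1)E\bigr)\,dz_I\wedge dw_J .
$$
The sheaf $\K^p$ splits along the same monomials, with coefficients in $\CI$ if
$I=\emptyset$ and in $\CO_X$ otherwise. Since $0\leq|I|\leq c$, it remains to see
that pullback of functions gives
$$
R\varphi_\ast\CO_{\tX}(-E)=\CI,\qquad
R\varphi_\ast\CO_{\tX}(\ell E)=\CO_X\quad(0\leq\ell\leq c-1).
$$
Apply (A) to the exact sequences
$$
0\to\CO_{\tX}((\ell-1)E)\to\CO_{\tX}(\ell E)\to\tj_\ast\CO_E(-\ell)\to0 .
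$$
The sequence with $\ell=0$ gives the first equality. Those with
$1\leq\ell\leq c-1$ give the second by induction on $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The sequences \eqref{pairs} give a commutative ladder with exact rows:
$$
\xymatrix@C=1.4pc{
\cdots\ar[r]&\mathbb{H}^m(X,\K^\bullet)\ar[r]\ar[d]^{\cong}
&\BH^m(X)\ar[r]^{\jmath^\star}\ar[d]^{\varphi^\star}
&\BH^m(Z)\ar[r]\ar[d]^{\rho^\star}
&\mathbb{H}^{m+1}(X,\K^\bullet)\ar[r]\ar[d]^{\cong}&\cdots\\
\cdots\ar[r]&\mathbb{H}^m(\tX,\tilde{\K}^\bullet)\ar[r]
&\BH^m(\tX)\ar[r]^{\tj^\star}
&\BH^m(E)\ar[r]
&\mathbb{H}^{m+1}(\tX,\tilde{\K}^\bullet)\ar[r]&\cdots}
$$
Every third vertical arrow is bijective by Lemma \ref{relative}. As usual, such a
ladder yields an exact Mayer--Vietoris sequence
$$
\cdots\to\BH^m(X)\xrightarrow{(\varphi^\star,\,\jmath^\star)}
\BH^m(\tX)\oplus\BH^m(Z)\xrightarrow{\tj^\star-\rho^\star}\BH^m(E)
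\to\BH^{m+1}(X)\to\cdots .
$$
By Theorem \ref{pb}, $\BH^m(E)$ is spanned by the images of $\rho^\star$ and of
$T=\tj^\star g$. Hence $\tj^\star-\rho^\star$ is onto for every $m$, and the
sequence breaks into short exact sequences. The same theorem shows that
$\rho^\star$ is injective. Dividing the middle and right terms by $\BH^m(Z)$, we
get an exact sequence
$$
0\longrightarrow\BH^m(X)\xrightarrow{\ \varphi^\star\ }\BH^m(\tX)
\xrightarrow{\ \tj^\star\ }\BH^m(E)/\rho^\star\BH^m(Z)\longrightarrow0 .
$$
By Theorem \ref{pb} again, each element of the quotient is represented by
$\sum_{i=1}^{c-1}T^i\rho^\star y_i$ for unique $y_i\in\BH^m(Z)$, and it lifts to
$\sum_{i=1}^{c-1}gT^{i-1}\rho^\star y_i$. Thus
\begin{equation}\label{explicit}
\BH^m(X)\oplus\BH^m(Z)^{\oplus(c-1)}\longrightarrow\BH^m(\tX),\qquad
(x,(y_i))\longmapsto\varphi^\star x+\sum_{i=1}^{c-1}gT^{i-1}\rho^\star y_i,
\end{equation}
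is an isomorphism.

Now put $m=k-n$. By \eqref{grading}, $\BH^m$ is $H_k$ for $X$ and $\tX$, it is
$H_{k-1}$ for $E$, and it is $H_{k-c}$ for $Z$. This gives both formulae of the
theorem. Finally, $\BH^m(Z)=0$ when $|m|>n-c$, that is, when $k\leq c-1$ or
$k\geq2n-c+1$. \qed

\subsection{Degeneracy of the spectral sequence}

\begin{proof}[Proof of Theorem \ref{main2}]
For a compact holomorphic Poisson manifold $(M,\sigma)$, put
$$
\varepsilon(M,\sigma)=\sum_k\dim H_k(M,0)-\sum_k\dim H_k(M,\sigma).
$$
The two sums are the total dimensions of the $E_1$-page and of the
$E_\infty$-page. So $\varepsilon(M,\sigma)\geq0$, with equality exactly when the
spectral sequence degenerates at $E_1$. Theorem \ref{main} applies both to $\pi$
and to the zero Poisson structure. Subtracting, we find
$$
\varepsilon(\tX,\tpi)=\varepsilon(X,\pi)+(c-1)\,\varepsilon(Z,\pi|_Z).
$$
As $c\geq2$, the left side vanishes if and only if both terms on the right do.
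\end{proof}

\section{An example}\label{example}

We close with a blow-up whose center is the Iwasawa manifold $\mathbb{I}_3$. This
complex parallelisable threefold has a non-closed holomorphic $1$-form, so it
fails the $\partial\bar\partial$-lemma. Its Hodge numbers are
$h^{p,q}=\binom3p h^{0,q}$, where $h^{0,q}=1,2,2,1$ for $q=0,1,2,3$; see
\cite[\S\,6.2]{CCYY25}.

Let $v$ be a nonzero holomorphic vector field on $\mathbb{I}_3$, and let
$z_1,z_2$ be affine coordinates on $\mathbb{P}^2$ centered at a point $o$. Set
$$
X=\mathbb{I}_3\times\mathbb{P}^2,\qquad
\pi=v\wedge z_2\frac{\partial}{\partial z_2},\qquad
Z=\mathbb{I}_3\times\{o\}.
$$
The two vector fields commute, so $\pi$ is Poisson. It vanishes along $Z$ and
$\{z_1,z_2\}=0$, so \eqref{hyp} holds. The exceptional divisor
$\mathbb{I}_3\times\mathbb{P}^1$ carries the structure
$v\wedge u\,\partial/\partial u$ with $u=z_2/z_1$, which is not a product
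structure. Theorem \ref{main} gives
$H_k(\tX,\tpi)\cong H_k(X,\pi)\oplus H_{k-2}(\mathbb{I}_3,0)$. The homology
therefore changes only in the following degrees.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$k$&$2$&$3$&$4$&$5$&$6$&$7$&$8$\\ \hline
$\dim H_k(\tX,\tpi)-\dim H_k(X,\pi)$&$1$&$5$&$11$&$14$&$11$&$5$&$1$\\ \hline
\end{tabular}
\end{center}

\end{document}
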